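\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of smooth affine surfaces of Kodaira dimension zero}
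\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pełka and Raźny classified the smooth affine surfaces of Kodaira dimension zero whose coordinate ring is factorial and has only constant units. We remove both assumptions on the ring. Every smooth affine surface of Kodaira dimension zero is obtained, in a unique way, by attaching disjoint affine lines to a member of one of six explicit families, and we determine all isomorphisms between the resulting surfaces. In particular, we list those with finite Picard group. In the case considered by Pełka and Raźny we find some isomorphisms missing from their classification, and we answer their question on biholomorphism types.
\end{abstract}

\maketitle

The ground field is $\C$ throughout.

\section{Introduction}

A smooth affine surface of logarithmic Kodaira dimension $\kappa=-\infty$ or $\kappa=1$ can be studied through a fibration by rational curves. For $\kappa=0$ there is no preferred fibration. Fujita \cite[\S 8]{Fuj} and Kojima \cite{Koj1} showed that such a surface arises by half-point attachments from a minimal one, and listed the minimal ones. However, a surface can have infinitely many minimal models, so this does not tell when two surfaces are isomorphic.

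The isomorphism problem has been studied for the class $\cS_0$ of those surfaces with $\kappa=0$ whose coordinate ring is factorial and has only constant units. After the work of Gurjar--Miyanishi \cite{GM} and Freudenburg--Kojima--Nagamine \cite{FKN}, Pełka and Raźny \cite[Theorem 1.1]{PR} proved that $\cS_0$ consists of the surfaces
\begin{equation}\label{eq:S}
S_{p_1,p_2}=\{y_1x_1^{d_1}=x_2-\hat p_1(x_1),\ \ y_2x_2^{d_2}=x_1-\hat p_2(x_2)\}\subseteq\C^4,
\end{equation}
where $p_j$ is a monic polynomial of degree $d_j-1$ and $\hat p_j(t)=t^{d_j-1}p_j(t^{-1})$. Each of them is the torus $T=\C^*\times\C^*$ with two affine lines attached.

In this article we make no assumption on the Picard group or on the units. The notation $U_\Sigma$, for a surface $U$ with a set $\Sigma$ of affine lines attached, is explained in Construction \ref{constr:hp}. The surfaces $U_\cH$ are defined in Construction \ref{constr:arr}. A \emph{coset} in $T$ is a curve $\{x^iy^j=c\}$ with $\gcd(i,j)=1$. We put $\gamma(x,y)=(-x,y^{-1})$.

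\begin{thm}\label{THM}
A smooth surface $S$ is affine and has $\kappa(S)=0$ if and only if $S\cong U_\Sigma$, where $\Sigma$ is an admissible configuration of half-points of depth greater than one (possibly empty), and $U$ is one of the following.
\begin{itemize}[leftmargin=2.8em]
\item[\textup{(T)}] $U_\cH$, where $\cH$ is a finite set of cosets in $T$.
\item[\textup{(M)}] $M_{a,b,p}=\{x^2+y^2+xyt+ax+by+p(t)=0\}\subseteq\C^3$, where $a,b\in\C$, the polynomial $p$ is monic of degree at least $2$, and $\Delta=(t^2-4)p+a^2+b^2-abt$ has no multiple root.
\item[\textup{(P)}] $Y\setminus C$, where $Y$ is a del Pezzo surface, $C\in|-K_Y|$ is irreducible, and either $C$ is smooth, or $C$ is nodal and $K_Y^2\leq 3$.
\item[\textup{(T$'$)}] $U_\cH/\iota$, where $\gamma(\cH)=\cH$, neither $\{y=1\}$ nor $\{y=-1\}$ belongs to $\cH$, and $\iota$ is the involution \eqref{eq:iota}.
\item[\textup{(M$'$)}] $M_{0,b,p}/\iota$, where $p$ is even and $\iota(x,y,t)=(-x,-y-xt-b,-t)$.
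\item[\textup{(P$'$)}] $(Y\setminus C)/G$, where $Y$ is a del Pezzo surface and $(Y,C,G)$ is obtained from a triple in Table \ref{tab} by blowing up some (possibly no) free $G$-orbits on $C$.
\end{itemize}
The isomorphisms $U_\Sigma\to U'_{\Sigma'}$ are exactly the extensions of those isomorphisms $U\to U'$ which map $\Sigma$ onto $\Sigma'$. The six types are disjoint, and within each type a complete invariant of $U$ is:
\begin{itemize}[leftmargin=2.8em]
\item[\textup{(T)}] $\cH$, up to an automorphism of the variety $T$;
\item[\textup{(M)}] the equation, up to permuting and rescaling the coordinates;
\item[\textup{(P)}] the pair $(Y,C)$;
\item[\textup{(T$'$)}] $\cH$, up to $(x,y)\mapsto(\lambda x,\pm y)$, $\lambda\in\C^*$, and, if all members of $\cH$ are parallel, up to $(x,y)\mapsto (x^{-1},y)$;
\item[\textup{(M$'$)}] the pair $(b^2,p)$;
\item[\textup{(P$'$)}] the triple $(Y,C,G)$.
\end{itemize}
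\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$|G|$ & $Y$ & generator $g$ of $G$ & equation of $C$\\ \hline
$2$ & $\P^1\times\P^1$ & $(-x,-y)$ & $x+y+xy(x+\lambda y)$, $\lambda\neq0,1$\\
$3$ & $\P^2$ & $[x:\zeta^2y:\zeta^4z]$ & $x^2y+y^2z+z^2x$\\
$4$ & $\P^1\times\P^1$ & $(y,-x)$ & $x+iy+xy(x-iy)$\\
$6$ & toric, $K_Y^2=6$ & $(y,y/x)$ & $\sum_{k=0}^5\zeta^k(g^k)^*x$
\end{tabular}
\medskip
\caption{The minimal triples of type (P$'$). Here $\zeta=e^{\pi i/3}$.}\label{tab}
\end{table}

In Section \ref{sec:proof} we also write down all isomorphisms $U\to U'$. This describes the automorphism group of every smooth affine surface with $\kappa=0$.

\begin{rem}
Several parts of this picture have appeared before.
\begin{enumerate}
\item Half-point attachments go back to Iitaka and Fujita. The surface $T'=T/\gamma$ is Fujita's $H[-1,0,-1]$, and the last three rows of Table \ref{tab} give his $Y\{3,3,3\}$, $Y\{2,4,4\}$ and $Y\{2,3,6\}$.
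\item The geometric description of mutations and the developing map of Section \ref{sec:circular} are taken from Gross, Hacking and Keel \cite{GHK1,GHK2}. Any two toric models of a surface with an anticanonical cycle are related by mutations \cite{HK}; we need a sharper statement, which we prove directly. Mandel \cite{Man} studied these surfaces up to deformation. Type (T) corresponds to his acyclic case, type (M) to $I_n^*$, and the nodal part of (P) to $IV^*,III^*,II^*$.
\item Automorphisms of the cubic surfaces of type (M) were found by \`El'-Huti \cite{EH}, see also \cite{Abb,CPS}. Blanc and Dolgachev \cite{BD} found the automorphisms and isomorphisms for cluster algebras of rank two, whose spectra are special surfaces of type (T).
\end{enumerate}
\end{rem}

\begin{constr}\label{constr:hp}
Let $U$ be a smooth affine surface with $\kappa(U)=0$, and let $\omega$ be a nonzero logarithmic $m$-canonical form on it. Any two such forms have proportional powers. Hence for a prime divisor $A$ on a smooth birational model of $U$, which we identify with its valuation, the log discrepancy
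\[
d(A)=1+\tfrac1m\ord_A\omega\geq 0
\]
does not depend on $\omega$. We call it the \emph{depth} of $A$. We say that $U$ is \emph{Calabi--Yau} if $\omega$ has no zeros on $U$. We will see that the six types above are exactly the Calabi--Yau surfaces.

Assume that $U$ is Calabi--Yau. A \emph{half-point} of $U$ is a divisor of depth at least one which is a tip of the boundary in some log smooth completion of $U$. A \emph{configuration} is a finite set $\Sigma$ of half-points which are disjoint tips of the boundary in a common completion $(X,D)$. We put
\[
B=D-\sum_{A\in\Sigma}A,\qquad U_\Sigma=X\setminus B .
\]
We call $\Sigma$ \emph{admissible} if $B$ is not negative semidefinite and no nonzero class $c\in\Pic(X)$ which is orthogonal to all components of $B$ and satisfies $c^2+K_X\cdot c\geq-2$ is effective. By the Hodge index theorem, only finitely many classes have to be checked.

For example, by the Newton--Puiseux theorem a half-point of $T$ of depth $d$ is, in suitable monomial coordinates, the order in $t$ after a substitution $x=t^e$, $y=q(t)+\xi t^d$. Here $\xi$ is an indeterminate, $\deg q<d$, $q(0)\neq0$, and $e$ has no factor common to all exponents of $q$.
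\end{constr}

\begin{constr}\label{constr:arr}
The divisors of depth zero over $T$ are the toric ones. We label them by the primitive vectors $v=(v(x),v(y))\in\Z^2$, and we view a monomial $\chi$ as the linear function $v\mapsto v(\chi)$. The coset $\{x^iy^j=c\}$ has two ends, which are points of the toric divisors $\pm(j,-i)$. Blowing up an end gives a half-point of depth one, and every such half-point comes from exactly one coset.

Let $\cH$ be a finite set of cosets. Choose a linear function $\ell$ on $\R^2$ which does not vanish on any of the corresponding vectors. Let $\Sigma$ consist of the half-points given by the ends with $\ell>0$, and put $U_{\cH,\ell}=T_\Sigma$. This surface depends only on the \emph{chamber} of $\ell$, that is, on the signs of $\ell$ on these vectors. By Lemma \ref{lem:mutation}, its isomorphism class does not depend on $\ell$ at all. We write $x_\pm$ for the functions $v\mapsto v(x)\pm\eps v(y)$ with small $\eps>0$, and we put $U_\cH=U_{\cH,x_+}$. Finally, put
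\begin{equation}\label{eq:iota}
r(x)=\prod_{\{x=c\}\in\cH}(1-x/c),\qquad \mu_x(x,y)=\Big(x,\frac{y}{r(x)}\Big),\qquad \iota=\gamma\circ\mu_x .
\end{equation}
The maps $\mu_x^{\pm1}$, formed in any monomial coordinates $(x,y)$, are called \emph{mutations}.
\end{constr}

In general we do not have a closed formula for admissibility. When the Picard group is finite, a case whose plurigenera were studied in \cite{Koj2}, this condition disappears.

\begin{thm}\label{thm:finite}
The smooth affine surfaces with $\kappa=0$ and finite Picard group are exactly:
\begin{enumerate}
\item\label{item:fT} $T_\Sigma$, where $\Sigma$ is any set of at most two half-points such that the vectors $(A(x),A(y))$, $A\in\Sigma$, are linearly independent;
\item\label{item:fK} $T'$ and $T'_{\{A\}}$, where $A$ is any half-point of $T'=T/\gamma$ with $A(x^2)\neq0$;
\item\label{item:fP} the complements of smooth plane cubics, and the three surfaces $(Y\setminus C)/G$ from Table \ref{tab} with $|G|\geq3$.
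\end{enumerate}
\end{thm}

For the class $\cS_0$ we obtain the following. Given a monic polynomial $p$, let $p^*$ be the monic polynomial of the same degree such that $\hat p\cdot\widehat{p^*}\equiv1-t \pmod{t^{\deg p+1}}$.

\begin{thm}\label{thm:S0}\leavevmode
\begin{enumerate}
\item\label{item:iso} $S_{p_1,p_2}\cong S_{q_1,q_2}$ if and only if the pairs $\{p_1,p_2\}$, $\{q_1,q_2\}$ are equal or have the form $\{p,1\}$, $\{p^*,1\}$.
\item\label{item:aut} The group $\Aut(S_{1,1})$ is dihedral of order $10$. The groups $\Aut(S_{p,p})$ for $p\neq1$ and $\Aut(S_{p,1})\cong\Aut(S_{1,p})$ for $p=p^*\neq1$ have order $2$. All other $\Aut(S_{p_1,p_2})$ are trivial.
\item\label{item:hol} $S_{p_1,p_2}$ and $S_{q_1,q_2}$ are biholomorphic if and only if $\{\deg p_1,\deg p_2\}=\{\deg q_1,\deg q_2\}$. Thus two surfaces in $\cS_0$ are biholomorphic if and only if they are homeomorphic.
\end{enumerate}
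\end{thm}

Part \ref{item:hol} answers the question in \cite[Remark 1.5]{PR}. Parts \ref{item:iso} and \ref{item:aut} correct the last assertion of \cite[Theorem 1.1]{PR} and \cite[Theorem 1.6(a)]{PR} when one of the polynomials is $1$. For instance,
\[
(x_1,x_2,y_1,y_2)\mapsto(x_1,-y_2,y_1y_2,-x_2)
\]
is an isomorphism $S_{t,1}\to S_{t-1,1}$. The proof of \cite[Corollary 2.6]{PR} assumes that an isomorphism extends to the standard completions, whereas it may extend only after elementary transformations. The group $\Aut(S_{1,1})$ is known from \cite{BD}.

\smallskip
The proof of Theorem \ref{THM} replaces minimal models by a canonical open subset, namely the locus $U$ where $\omega\neq0$. A cyclic \'etale cover of $U$ has an anticanonical boundary. If this boundary is a cycle, we distinguish three cases according to the $\C^*$-fibrations of the cover, and we find all isomorphisms by comparing these fibrations. Then we classify the free actions of the covering group. We do not use the lists in \cite{Fuj,Koj1}.

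\section{Preliminaries}

\subsection{Log surfaces}

Our terminology follows \cite{Fuj} and \cite[\S 2.1]{PR}. A \emph{completion} of a smooth affine surface $U$ is a pair $(X,D)$, with $X$ smooth and projective and $D$ a simple normal crossing divisor, such that $U=X\setminus D$. The divisor $D$ is connected. An \emph{$n$-curve} is a smooth rational curve of self-intersection $n$. A \emph{tip} of $D$ is a component which meets the rest of $D$ in exactly one point.

A blowup at a node $C\cap C'$ of $D$ is \emph{inner}, and a blowup at a smooth point of $D$, lying on a component $C$, is \emph{outer}. If $\kappa(U)=0$, the depth of the exceptional curve is, respectively,
\begin{equation}\label{eq:depth}
d(C)+d(C')\qquad\text{and}\qquad d(C)+1 .
\end{equation}
The number of nodes of the boundary on a given component is unchanged by inner blowups, and grows with each outer blowup on that component. In particular, a curve created by an inner blowup never becomes a tip. Two completions of $U$ have a unique \emph{minimal common resolution}. It is a completion which dominates both and has no $(-1)$-curve contracted by both morphisms.

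We use the following standard criterion, cf.\ \cite[2.4]{Fuj}.

\begin{lem}\label{lem:affine}
Let $B$ be a connected reduced divisor on a smooth projective surface $X$. If $B$ is not negative semidefinite, then it is the support of an effective divisor which has positive degree on each component of $B$. The surface $X\setminus B$ is affine if and only if $B$ is not negative semidefinite and meets every curve on $X$. In this case $B$ supports an ample divisor.
\end{lem}

\subsection{Almost minimal models and half-points}

We need the following consequence of the theory of peeling and of Kawamata's theorem \cite[2.2]{Kaw}. See \cite[II.3 and II.6.2.1]{Miy}, or \cite[\S 2.6]{PR} for a summary.

\begin{prop}\label{prop:MMP}
Let $S$ be a smooth affine surface with $\kappa(S)=0$. There are affine open subsets $S=S_0\supseteq\dots\supseteq S_n$, with $\kappa(S_i)=0$ and $S_{i-1}\setminus S_i\cong\C$, and completions $(X_i,D_i)$ of $S_i$, such that $X_{i-1}$ dominates $X_i$ and $K_{X_n}+D_n^\#\sim_\Q0$ for a $\Q$-divisor $D_n^\#$ with support $D_n$ and coefficients in $(0,1]$.
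\end{prop}

We call a completion of a Calabi--Yau surface \emph{shallow} if all boundary components have depth less than one. Thus $S_n$ is Calabi--Yau and $(X_n,D_n)$ is shallow. Note also that a locally closed curve isomorphic to $\C$ in an affine surface is closed, since otherwise its closure would be complete.

\begin{lem}\label{lem:core}
Let $S$ be a smooth affine surface with $\kappa(S)=0$.
\begin{enumerate}
\item\label{item:lines} If $V\subseteq S$ is an open Calabi--Yau surface and $S\setminus V$ is a disjoint union of affine lines, then these lines form a configuration $\Sigma$, and $S=V_\Sigma$.
\item\label{item:core} The set $U=\{\omega\neq0\}\subseteq S$ is Calabi--Yau, and $S=U_\Sigma$ for a configuration $\Sigma$ of half-points of depth greater than one.
\item\label{item:shallow} Every Calabi--Yau surface has a shallow completion.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:lines} The lines have depth at least one, because $\omega$ is regular on $S$. Choose a completion of $S$ whose boundary, together with the closures of the lines, has simple normal crossings. These closures are then disjoint tips of the boundary of $V$.

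\ref{item:core} The lines $S_{i-1}\setminus S_i$ from Proposition \ref{prop:MMP} are closed in $S$ and disjoint. Since $\omega$ has no zeros on $S_n$, its zero locus is the union of those of them which have depth greater than one. The set $U$ is affine and $S_n\subseteq U\subseteq S$, so $\kappa(U)=0$. Now apply \ref{item:lines}.

\ref{item:shallow} Let $S=U$. The closures $A_i\subseteq X_0$ of the above lines have depth one, so they are contracted by $X_0\to X_n$. They are tips of the total transform of $D_n$. By \eqref{eq:depth}, each $A_i$ is created by an outer blowup on a curve of depth zero. The latter curve either lies in $D_n$ or is created by inner blowups involving only curves of depth zero. Perform just these blowups on $X_n$, and call the result $X$. Since the $A_i$ are tips on $X_0$, the morphism $X_0\to X$ is an isomorphism on $S$. Hence $X$ is a shallow completion of $S$.
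\end{proof}

\begin{lem}\label{lem:attach}
Let $\Sigma$ be a configuration of half-points of a Calabi--Yau surface $U$.
\begin{enumerate}
\item\label{item:indep} The surface $U_\Sigma$ depends only on $U$ and $\Sigma$. It can be constructed by blowing up any given shallow completion of $U$, and $U_\Sigma\setminus U$ is a disjoint union of affine lines.
\item\label{item:kappa} We have $\kappa(U_\Sigma)=0$, and $\omega$ vanishes exactly on the members of $\Sigma$ of depth greater than one.
\item\label{item:adm} If $U$ is rational, then $U_\Sigma$ is affine if and only if $\Sigma$ is admissible.
\item\label{item:unit} If a nonconstant unit $u$ of $U$ vanishes on all members of $\Sigma$, then $U_\Sigma$ is affine.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:indep} Let $(X,D)$ be as in Construction \ref{constr:hp}, let $X_0$ be a shallow completion, and let $W$ be their minimal common resolution. Suppose that $W\to X$ blows up a point of $U_\Sigma\setminus U$. By \eqref{eq:depth}, all curves over this point have depth at least two, so they are contracted by $W\to X_0$. One of them is a $(-1)$-curve, contrary to minimality. Hence we can replace $X$ by $W$.

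Now $X$ dominates the surface $X_1$ obtained from $X_0$ by blowing up the successive centers of the members of $\Sigma$. These members are rational, and they are tips on both $X$ and $X_1$. So $X\to X_1$ is an isomorphism on $U_\Sigma$.

\ref{item:kappa} The form $\omega$ has order $m(d(A)-1)\geq0$ along $A\in\Sigma$, so it is a logarithmic form on $U_\Sigma$. Thus $0\leq\kappa(U_\Sigma)\leq\kappa(U)=0$.

\ref{item:adm} By Lemma \ref{lem:affine} we may assume that $B$ supports an effective divisor $N$ which is positive on each component of $B$. The class $c$ of a curve disjoint from $B$ satisfies $c^2+K_X\cdot c\geq-2$ by adjunction. Conversely, an effective divisor orthogonal to $N$ is disjoint from $B$. Hence the claim follows from Lemma \ref{lem:affine}.

\ref{item:unit} The function $u$ is regular on $U_\Sigma$ and its fibers are affine, so $U_\Sigma$ contains no complete curve. After resolving the base points of $u$, the boundary contains the fiber $F$ over $\infty$ and a horizontal curve $H$. Since $(kF+H)^2>0$ for large $k$, Lemma \ref{lem:affine} applies.
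\end{proof}

\subsection{Canonical covers}

The \emph{index} of a Calabi--Yau surface is the least $m\geq1$ for which it has a nonzero logarithmic $m$-canonical form.

\begin{lem}\label{lem:cover}
The Calabi--Yau surfaces of index $m$ are exactly the quotients $U/G$, where $U$ is Calabi--Yau of index one and $G$ is a group of order $m$ acting freely on $U$ and faithfully on the line of logarithmic $2$-forms. The isomorphisms $U/G\to U'/G'$ are those induced by isomorphisms $U\to U'$ which conjugate $G$ to $G'$.
\end{lem}
\begin{proof}
A finite \'etale cover preserves $\kappa$ \cite[Theorem 11.10]{Iit}, and a pluricanonical form is logarithmic if and only if its pullback is. Let $V$ have index $m$. The $m$-th roots of $\omega$ in the canonical bundle form an \'etale cyclic cover $U\to V$, which carries a nowhere vanishing logarithmic $2$-form $\eta$. This cover is connected, since a component of degree $k<m$ would give a logarithmic $k$-canonical form on $V$. Conversely, for $(U,G)$ as in the statement, $\eta^k$ descends to $U/G$ exactly when $m\mid k$, and $U$ is recovered from $U/G$ by the above construction. That construction is natural, which gives the last assertion.
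\end{proof}

Let $U$ have index one. Then depths are integers, so a completion $(X,D)$ is shallow exactly when $K_X+D\sim0$. By adjunction there are two cases. In the first one $D$ is a smooth elliptic curve. It is then the only divisor of depth zero, and $X$ is a del Pezzo surface by Lemma \ref{lem:affine}. In the second one $D$ is a cycle of smooth rational curves, and we call $U$ \emph{circular}. The Albanese map of $X$ then contracts the support of an ample divisor, so $q(X)=0$, and $X$ is rational by Castelnuovo's criterion. It follows that all Calabi--Yau surfaces are rational.

\subsection{Circular boundaries}\label{sec:circular}

Let $U$ be circular. The minimal common resolution of two shallow completions is obtained from each of them by inner blowups. Indeed, otherwise the last created curve of positive depth would be a $(-1)$-curve contracted by both morphisms. Hence the set $\Lambda$ of divisors of depth zero has a cyclic order, well defined up to reversal. We fix one of the two \emph{orientations}.

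By the residue theorem, the iterated residue of $\omega$ is the same at all nodes of the oriented boundary, and it changes sign with the orientation. Thus an automorphism of $U$ multiplies $\omega$ by $1$ or $-1$, according as it preserves or reverses the orientation.

Let $(X,D)$ be shallow. Number the $n$ components $D_i$ of $D$ periodically, in their cyclic order, and define $e_i\in\Z^2$ for $i\in\Z$ by
\begin{equation}\label{eq:dev}
e_0=(1,0),\qquad e_1=(0,1),\qquad e_{i-1}+e_{i+1}=-D_i^2\,e_i .
\end{equation}
Then $\det(e_i,e_{i+1})=1$, and an inner blowup inserts $e_i+e_{i+1}$ between $e_i$ and $e_{i+1}$. Let $\tilde\Lambda$ be the linearly ordered set obtained by unrolling $\Lambda$, and let $\tau$ be the shift by one full turn. We obtain the \emph{developing map} $\delta\colon\tilde\Lambda\to\Z^2$, cf.\ \cite{GHK1}. The argument $\theta(w)$ of $\delta(w)$, followed continuously, is strictly increasing. Since the recurrence \eqref{eq:dev} is periodic, there is $\sigma\in\mathrm{SL}_2(\Z)$ such that
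\begin{equation}\label{eq:sigma}
\delta(\tau w)=-\sigma\delta(w)\qquad\text{for all }w\in\tilde\Lambda .
\end{equation}

\subsection{$\P^1$-fibrations}\label{sec:rulings}

A \emph{ruling} of a circular surface $U$ is a regular function $f$ which extends to a $\P^1$-fibration $X\to\P^1$ of some shallow completion $(X,D)$. Put
\[
P(f)=\{w\in\Lambda: w(f)<0\},\qquad Q(f)=\Lambda\setminus P(f).
\]
The fiber $F$ over $\infty$ is supported on a subchain of $D$. Let $H_-$ and $H_+$ be the components preceding and following this chain. Since $D\cdot F=-K_X\cdot F=2$, they are the only horizontal components of $D$. We call $f$ \emph{untwisted} if $H_-\neq H_+$, and \emph{twisted} otherwise.

The set $P(f)$ is the open arc from $H_-$ to $H_+$, and $Q(f)$ is the closed arc from $H_+$ to $H_-$. Contracting $F$ to a $0$-curve and using \eqref{eq:dev}, we see that
\begin{equation}\label{eq:pi}
\theta\text{ increases by exactly }\pi\text{ along each lift of }P(f).
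\end{equation}

We will use three more observations. First, a component $C$ of $D$ with $C^2\geq0$ becomes a $0$-curve after inner blowups, so it gives a ruling. This ruling is untwisted unless $C^2=0$ and $D$ has two components. Second, a component $L\not\subseteq D$ of a reducible fiber has $L^2<0$ and $-K_X\cdot L=D\cdot L>0$, so it is a $(-1)$-curve with $D\cdot L=1$. Hence a reducible fiber with no component in $D$ is a sum of two such curves. Third,
\begin{equation}\label{eq:nested}
\text{if }P(f)\subseteq P(g)\text{ then $g$ is an affine function of $f$}.
\end{equation}
Indeed, on a common completion $g$ contracts a fiber of $f$, so the two fibrations coincide.

\begin{lem}\label{lem:two}
Assume that $U$ has a shallow completion with $D=D_0+D_1$, and put $j=-D_0^2$.
\begin{enumerate}
\item\label{item:twoM} If $D_1^2=0$ and $j\geq0$, then every ruling is twisted. If moreover $j>0$, then its horizontal curve is $D_0$.
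\item\label{item:twoP} If $D_1^2=-1$ and $1\leq j\leq3$, then $U$ has no ruling.
\end{enumerate}
\end{lem}
\begin{proof}
If $w$ is a lift of $H_-$ for some ruling, then by \eqref{eq:pi} we have $\theta(\tau w)-\theta(w)\geq\pi$, with equality exactly in the twisted case.

\ref{item:twoM} We have $e_2=-e_0$ and $e_3=-e_1-je_0$, so $\sigma e_0=e_0$ and $\sigma e_1=e_1+je_0$. Hence $\theta(\tau w)-\theta(w)\leq\pi$ for all $w$. For $j>0$ equality holds only at the lifts of $D_0$.

\ref{item:twoP} We have $e_2=(-1,1)$ and $e_3=(-j,j-1)$, so $\sigma$ has trace $2-j$ and no real eigenvector. The difference $\theta(\tau w)-\theta(w)$ extends to a continuous function of $\theta(w)\in\R$ which never equals $\pi$. Its value at $D_0$ is $3\pi/4$, so it is always less than $\pi$.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{sec:proof}

By Lemmas \ref{lem:core} and \ref{lem:attach}, it remains to classify the Calabi--Yau surfaces and their isomorphisms. We begin with index one.

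\subsection{Surfaces with an untwisted ruling}

\begin{lem}\label{lem:mutation}
The surface $U_{\cH,\ell}$ is circular. The mutation $\mu_x$ is an isomorphism $U_{\cH,x_+}\to U_{\cH,x_-}$. It preserves the orientation and fixes each toric divisor $v$ with $v(x)\geq0$.
\end{lem}
\begin{proof}
The chamber of $\ell$ contains a nonconstant monomial, so $U_{\cH,\ell}$ is Calabi--Yau by Lemma \ref{lem:attach}\ref{item:kappa},\ref{item:unit}. Its boundary is the proper transform of a toric one, so it is circular.

The open subsets $\{x\neq0\}$ of $U_{\cH,x_+}$ and $U_{\cH,x_-}$ have coordinate rings $\C[x^{\pm1},y,r/y]$ and $\C[x^{\pm1},1/y,ry]$, and $\mu_x$ identifies them. Now consider the toric surface with those rays $v(x)>0$ which come from $\cH$. On its open subset $\{r\neq0\}$ the map $\mu_x$ is the translation by $(1,1/r(x))\in T$. Since $r(0)=1$, it is an automorphism fixing $\{x=0\}$ pointwise, so it lifts to the blowup at the ends of the cosets. Thus $\mu_x$ identifies the open subsets $\{r\neq0\}$ of our two surfaces, too. Finally, $\mu_x$ preserves $\frac{dx}{x}\wedge\frac{dy}{y}$, and $v(r)=0$ whenever $v(x)\geq0$.
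\end{proof}

\begin{prop}\label{prop:T}
A circular surface has an untwisted ruling if and only if it is of type (T). Every isomorphism $U_{\cH,\ell}\to U_{\cH',\ell'}$ is a composition of mutations and automorphisms of $T$. In particular, $U_\cH\cong U_{\cH'}$ if and only if an automorphism of $T$ maps $\cH$ to $\cH'$.
\end{prop}
\begin{proof}
Let $U$ be circular. Call an isomorphism $U\to U_{\cH,\ell}$ a \emph{chart}. Call two charts \emph{equivalent} if they differ by a composition of isomorphisms from Lemma \ref{lem:mutation}, their inverses, and isomorphisms induced by automorphisms of $T$.

\emph{Step 1: an untwisted ruling $f$ gives a chart $c_f$.} After an inner blowup, the boundary consists of $H_-$, the fiber over $\infty$, $H_+$, and a nonzero vertical chain $R$. We \emph{normalize} $f$ by subtracting a constant, so that $f(R)=0$. The sections $H_\pm$ meet $f^{-1}(0)$ only in $R$. So the other components of this fiber are $(-1)$-curves meeting $R$, and they are disjoint because the fiber is a tree. Contract them, and in each reducible fiber over $\C^*$ contract the component which meets $H_+$.

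The complement of the image of the boundary is a $\P^1$-bundle over $\C^*$ with two disjoint sections removed. Hence it is a torus, with coordinates $x=f$ and $y$ such that $H_+=(0,1)$. The contracted curves are half-points of depth one over toric divisors $v$ with $v(x)>0$ or $v=(0,1)$. This gives a chart $c_f\colon U\to U_{\cH,x_+}$, determined by $f$ and the orientation up to an automorphism of $T$.

\emph{Step 2: every chart is equivalent to some $c_f$.} Let $c\colon U\to U_{\cH,\ell}$ be a chart, and let $x$ be any primitive monomial in the closure of the chamber of $\ell$. Then $f=x\circ c$ is a normalized untwisted ruling. Choose the coordinate $y$ so that $H_+=(0,1)$. The chamber of $\ell$ contains $x_+$ or $x_-$, and accordingly $c_f=c$ or $c_f=\mu_x^{-1}\circ c$.

This proves the first assertion. It also shows that the equivalence class of $c_f$ does not depend on the orientation. Write $f\sim g$ if $c_f$ and $c_g$ are equivalent. We must show that $f\sim g$ for all untwisted rulings $f,g$.

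\emph{Step 3: every $w\in Q(f)$ is the first point of $Q(f')$ for some $f'\sim f$.} In the chart $c_f$, the arc $Q(f)=\{v(x)\geq0\}$ runs clockwise from $(0,1)$ to $(0,-1)$. For $v=(a,b)$ in this arc put $\chi_v=x^by^{-a}$. The half-plane $\{\chi_v\geq0\}$ runs clockwise from $v$ to $-v$. As $v$ moves from $(0,1)$ to $w$, the monomial $\chi_v$ turns from $x$ to $\chi_w$, and $w(\chi_v)\geq0$ throughout. So we can pass from the chamber of $x_+$ to a chamber whose closure contains $\chi_w$ by mutations which fix $w$, by Lemma \ref{lem:mutation}. In the resulting chart $f'=\chi_w$ is the required ruling, by Step 2.

Reversing the orientation, we see that $w$ is also the last point of $Q(f'')$ for some $f''\sim f$. Two arcs with the same first point are nested, so \eqref{eq:nested} now gives
\begin{equation}\label{eq:meet}
Q(f)\cap Q(g)\neq\emptyset\ \Longrightarrow\ f\sim g .
\end{equation}

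\emph{Step 4: conclusion.} Suppose that $f\not\sim g$. By Step 3 there are rulings $g_k\sim g$, $k\in\Z$, with $g_0=g$, such that $Q(g_{k+1})$ begins where $Q(g_k)$ ends. Lift these arcs to consecutive intervals $[w_k,w_{k+1}]\subseteq\tilde\Lambda$, starting from any lift of $Q(g)$, and put $u_k=\delta(w_k)$. The interval $(w_{k+1},\tau w_k)$ is a lift of $P(g_k)$, so $u_{k+1}=\sigma u_k$ by \eqref{eq:sigma} and \eqref{eq:pi}.

By \eqref{eq:meet} all the intervals lie in a single lift $(h_-,h_+)$ of $P(f)$. Hence the vectors $u_k$ turn counterclockwise inside an open half-plane bounded by the line $\R\delta(h_+)$. Consider the quadratic form $q(u)=\det(u,\sigma u)$. We have
\begin{equation}\label{eq:q}
q(\delta(w_0))>0 .
\end{equation}
The limit directions of $u_k$ for $k\to\pm\infty$ are fixed by $\sigma$, so $q$ vanishes on them. The lines on which a binary quadratic form is positive form a connected subset of $\P^1(\R)$. Therefore each line with $q>0$ meets the open sector between the two limit directions. This sector lies in the open half-plane, so $q(\delta(h_+))\leq0$. But $h_+$ is the first point of a lift of $Q(f)$. So \eqref{eq:q}, with the roles of $f$ and $g$ exchanged, gives $q(\delta(h_+))>0$, a contradiction.
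\end{proof}

\subsection{Surfaces with only twisted rulings}

The equation of $M_{a,b,p}$ is monic and quadratic in $x$, in $y$, and, if $\deg p=2$, in $t$. Exchanging its two roots in one of these variables is called a \emph{Vieta involution}.

\begin{prop}\label{prop:M}
A circular surface has a ruling, but no untwisted one, if and only if it is of type (M). Every isomorphism between surfaces of type (M) is a composition of Vieta involutions and maps which permute and rescale the coordinates.
\end{prop}
\begin{proof}
Let $t$ be a ruling of a surface $U$ with no untwisted ruling. Contracting the fiber over $\infty$ to a $0$-curve $F$, we get $D=F+H$, and $H^2\leq0$ by Section \ref{sec:rulings}. If there are $n$ reducible fibers, then $8-n=K_X^2=D^2=H^2+4$, so $n\geq4$.

Put $X^\circ=X\setminus F$ and $H^\circ=H\setminus F\cong\C^*$. After an affine change of $t$, we have $t=-s-s^{-1}$ on $H^\circ$ for a coordinate $s$. Put $V=H^0(X^\circ,\mathcal O(H))$. As $H^1(X^\circ,\mathcal O)=0$, the quotient $V/\C[t]=H^0(H^\circ,\mathcal O(H)|_{H^\circ})$ is free of rank one over $\C[s^{\pm1}]=\C[t]\oplus\C[t]s$. Choose a generator $\bar x$, and lift $\bar x$ and $s\bar x$ to $x,y\in V$. Then $1,x,y$ is a $\C[t]$-basis of $V$. Since $H$ is anticanonical on the fibers, this basis embeds $X^\circ$ in $\P^2\times\C$ as a conic bundle. From $1+ts+s^2=0$ we get $x^2+xyt+y^2\in V$, so $U$ is given by
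\[
x^2+y^2+xyt+ax+by+p=0,\qquad a,b,p\in\C[t].
\]
Translating $(x,y)$ by $(\alpha,\beta)\in\C[t]^2$ changes $(a,b)$ by $(2\alpha+t\beta,2\beta+t\alpha)$. Comparing degrees, we see that exactly one translation makes $a$ and $b$ constant. With this normalization,
\begin{equation}\label{eq:unique}
\text{the coordinates $x,y$ are determined by $t$, $s$ and $\bar x$.}
\end{equation}
The discriminant of the conic is $\Delta$, up to a constant. The total space of a conic bundle is smooth exactly when its discriminant has simple roots. Hence $\deg\Delta=n$ and $\deg p=n-2\geq2$. Multiplying $\bar x$ by a constant makes $p$ monic.

Conversely, the closure of $M_{a,b,p}$ in $\P^2\times\C$ is a smooth conic bundle with $n=\deg p+2$ reducible fibers, and its curve at infinity is $H^\circ$ as above. Complete it by a smooth fiber $F$. After elementary transformations on $F$, the two branches of the closure $H$ of $H^\circ$ meet $F$ at different points. The divisor $K_X+F+H$ has degree zero on $H$ and on all vertical curves, so it is trivial. Thus $M_{a,b,p}$ is circular and $H^2=4-n\leq0$. By Lemma \ref{lem:two}\ref{item:twoM} all its rulings are twisted.

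Let $\phi\colon M_{a,b,p}\to M_{a',b',p'}$ be an isomorphism. We first arrange that the horizontal curve of $\phi^*t$ is $H$. For $\deg p>2$ this holds by Lemma \ref{lem:two}\ref{item:twoM}. For $\deg p=2$ the closure of $M_{a,b,p}$ in $\P^3$ is a shallow completion. Its boundary is the triangle formed by the horizontal curves of the rulings $x,y,t$. Each Vieta involution comes from the projection from a vertex. It is regular on the blowup of that vertex, and exchanges the exceptional curve with the opposite side. So an element of $\Lambda$ created by $k\geq1$ blowups over a vertex is moved by the corresponding involution to one created by $k-1$ blowups. By induction, Vieta involutions move every element of $\Lambda$ to a side of the triangle, and we then permute the coordinates.

By \eqref{eq:nested}, $\phi^*t$ is now an affine function of $t$. The critical values of $t|_H$ are $\pm2$, so $\phi^*t=\pm t$. Composing $\phi$, if necessary, with $(\lambda x,-\lambda y,-t)$, where $\lambda^2=(-1)^{\deg p}$, and with $(y,x,t)$, we get $\phi^*t=t$ and $\phi^*s=s$. Then $\phi^*\bar x=\lambda s^k\bar x$ for some $\lambda\in\C^*$ and $k\in\Z$. The isomorphism $(y,-x-yt-a,t)$ is a Vieta involution followed by a transposition. It pulls $(t,s,\bar x)$ back to $(t,s,s\bar x)$. Using it and its inverse we reduce to $k=0$, and then $\phi=(\lambda x,\lambda y,t)$ by \eqref{eq:unique}.
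\end{proof}

\subsection{The remaining surfaces of index one}

\begin{prop}\label{prop:P}
A Calabi--Yau surface of index one is of type (P) if and only if it is either not circular, or circular with no ruling. An isomorphism $Y\setminus C\to Y'\setminus C'$ between such surfaces extends to an isomorphism $Y\to Y'$, except that for $C$ nodal and $K_Y^2=3$ one may first have to compose it with the Geiser involution centered at the node.
\end{prop}
\begin{proof}
We have seen that the non-circular surfaces are those of type (P) with $C$ smooth. Since $C$ is the only divisor of depth zero, the map $Y\dashrightarrow Y'$ and its inverse contract no curve. So this map is an isomorphism.

Let $U$ be circular with no ruling. Then all boundary components of all shallow completions have negative self-intersection. A cycle with all self-intersections at most $-2$ is negative semidefinite, so there is always a $(-1)$-curve in the boundary. Contracting such curves, we reach $D=D_0+D_1$ with $D_1^2=-1$ and $D_0^2<0$. The contraction of $D_1$ gives a nodal curve $C\in|-K_Y|$ with $C^2=D_0^2+4\leq3$. It is ample by Lemma \ref{lem:affine}. The converse is Lemma \ref{lem:two}\ref{item:twoP}.

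Let $W$ be the minimal resolution of the map $Y\dashrightarrow Y'$ in the nodal case. As in Section \ref{sec:circular}, only nodes of the boundaries are blown up. If the map is not an isomorphism, then neither of $W\to Y$, $W\to Y'$ is one, because $C$ and $C'$ cannot be contracted. By minimality, a $(-1)$-curve contracted by $W\to Y'$ is the proper transform $\tilde C$ of $C$. Now $\tilde C^2\leq K_Y^2-4$, with equality only if $W\to Y$ is a single blowup. So $K_Y^2=3$ and there is a single exceptional curve $E$. The divisor $-K_W=\tilde C+E$ is ample of degree $2$, and the Geiser involution of $W$ exchanges $\tilde C$ and $E$. The claim follows.
\end{proof}

\subsection{Quotients of circular surfaces}

Let $(U,G)$ be as in Lemma \ref{lem:cover}, with $U$ circular and $G$ nontrivial. By Section \ref{sec:circular}, $G$ is generated by a free involution $\iota$ which reverses the orientation. Call a ruling $f$ \emph{invariant} if $\iota^*f$ is an affine function of $f$. In the next lemma we count rulings up to affine changes.

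\begin{lem}\label{lem:inv}\leavevmode
\begin{enumerate}
\item\label{item:fixed} The involution $\iota$ fixes exactly two elements $B_1,B_2$ of $\Lambda$. On any shallow completion where $\iota$ is regular, they are boundary components of even self-intersection, and the differential of $\iota$ at each fixed point is $-1$.
\item\label{item:exists} There is an invariant ruling, and it can be chosen untwisted if $U$ is of type (T). In particular, $U$ is not of type (P). For every invariant ruling, $f+\iota^*f$ is constant.
\item\label{item:count} There are at most two invariant rulings. If two of them are untwisted, then $U$ has a nonconstant unit.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:fixed} The involution is regular on the minimal common resolution of a shallow completion and its transform by $\iota$. Let $(X,D)$ be any shallow completion on which it is regular. It acts on the dual graph of $D$ as a reflection, so no component of $D$ is fixed pointwise. All fixed points lie in $D$, so they are isolated, and the differential there is $-1$. Hence $\iota$ cannot exchange the branches at a node, and the axis of the reflection passes through two components $B_1,B_2$. The involution acts on the normal bundle of $B_i\cong\P^1$ by the same sign over both fixed points, so this bundle has even degree.

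\ref{item:exists} Write $D=B_1+R+B_2+\iota(R)$, where $R$ is a chain or zero. Contracting pairs of $(-1)$-curves, we may assume that $R$ contains none. As $R$ and $\iota(R)$ are disjoint, $R$ is negative semidefinite by the Hodge index theorem. So either $R$ is a single $0$-curve, or all its components have self-intersection at most $-2$.

In the first case, symmetric elementary transformations on $R$ and $\iota(R)$ change $B_1^2$ by $\pm2$, so we can make $B_1^2=0$. In the second case assume $B_1^2\geq B_2^2$. Since $D$ is not negative semidefinite, $B_1^2>-2$, and so $B_1^2\geq0$. In both cases, blowing up pairs of nodes on $B_1$ makes it an invariant $0$-curve, which gives an invariant ruling. This ruling is twisted only if $R=0$ and $B_2^2\leq B_1^2=0$. Then $U$ is not of type (T), by Lemma \ref{lem:two}\ref{item:twoM}.

If $f$ is invariant and $f+\iota^*f$ is not constant, then $\iota^*f=f$. Now $\iota$ either exchanges $H_-$ and $H_+$ or acts nontrivially on $H_-=H_+$. Hence it exchanges the ends of a general fiber $\C^*$, and has a fixed point there, a contradiction.

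\ref{item:count} For an invariant ruling $f$, the chain $f^{-1}(\infty)$ on a suitable equivariant completion is reversed by $\iota$. So its middle component is $B_1$ or $B_2$, and it does not contain the other one. Symmetric arcs with the same middle are nested, so by \eqref{eq:nested} each $B_i$ comes from at most one ruling.

Suppose that both come from untwisted rulings and that all units are constant. Then the components of $D$ are independent in $\Pic(X)$. Take the completion from \ref{item:exists}, with no $(-1)$-curve in $R$. The chain $R$ is not a $0$-curve, since otherwise $R\sim\iota(R)$. The chain $D-B_2$ supports the image of a fiber, so it is not negative definite. Hence $B_1^2\geq0$. If $R=0$ then $B_1^2\geq2$, because for $B_1^2=0$ the ruling with middle $B_1$ is twisted. The same holds for $B_2$. Since $B_1\cdot B_2$ is $0$ for $R\neq0$ and $2$ for $R=0$, the intersection form on the span of $B_1,B_2$ is positive semidefinite. This contradicts the Hodge index theorem.
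\end{proof}

Assume that $\cH$ is as in (T$'$) and that all its members are parallel. Let $\cH^-$ be its image under $(x,y)\mapsto(x^{-1},y)$. We define an isomorphism $\rho\colon U_\cH\to U_{\cH^-}$ commuting with the involutions \eqref{eq:iota}. Since $\gamma(\cH)=\cH$, there are two cases. If all members have the form $\{x=c\}$, let $r_{2k}x^{2k}$ be the leading term of the even polynomial $r$, and put
\[
\rho(x,y)=(x^{-1},\nu x^{-k}y),\qquad\text{where }\nu^{-2}=(-1)^kr_{2k}.
\]
Otherwise all members have the form $\{y=c\}$. Then $U_\cH=\{xx'=h(y),\ y\neq0\}$ for a Laurent polynomial with $h(y)=h(y^{-1})$, the involution is $(-x,-x',y^{-1})$, and we let $\rho$ exchange $x$ and $x'$.

\begin{prop}\label{prop:T'}
The Calabi--Yau surfaces of index greater than one whose canonical cover is of type (T) are exactly those of type (T$'$). Their isomorphisms are induced by the maps $(x,y)\mapsto(\lambda x,\pm y)$, possibly composed with $\rho$ when all members of $\cH$ are parallel.
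\end{prop}
\begin{proof}
By Lemma \ref{lem:inv}\ref{item:exists} there is a normalized untwisted ruling $x$ with $\iota^*x=-x$. Use the chart $c_x$ to identify $U$ with $U_\cH$. The reducible fibers over $\C^*$ lie over the roots of $r$, so $r$ is even. Since $\iota$ exchanges $H_-$ and $H_+$, the functions $\iota^*y$ and $r/y$ have the same divisor on the part of the completion lying over $\C^*$. Hence $\iota^*y=\lambda x^kr/y$. The condition $\iota^2=\mathrm{id}$ says that $k$ is even. Replacing $y$ by a constant multiple of $x^{-k/2}y$, we get $\iota=\gamma\circ\mu_x$.

By Lemma \ref{lem:mutation}, the map $\gamma\circ\mu_x$ is an automorphism of $U_\cH$ if and only if $\gamma(\cH)=\cH$. It is then an involution and changes the sign of $\omega$. Its fixed points lie on $\{x=0\}$. This set is a disjoint union of affine lines, which are permuted in the same way as the corresponding cosets are permuted by $\gamma$. An involution of a line has a fixed point, and the only $\gamma$-invariant cosets are $\{y=\pm1\}$. This proves the first assertion.

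Let $\phi\colon U_\cH\to U_{\cH'}$ be an equivariant isomorphism. Assume first that $\phi^*x=\lambda x$. After composing with $\iota$, if necessary, $\phi$ preserves $H_+$. By Step 1 in the proof of Proposition \ref{prop:T} it preserves the torus, so $\phi=(\lambda x,\nu x^ky)$. Such a map commutes with the involutions exactly when $k=0$ and $\nu=\pm1$.

Otherwise $x$ and $\phi^*x$ are two different invariant untwisted rulings. By Lemma \ref{lem:inv}\ref{item:count}, $U_\cH$ has a nonconstant unit. It is a multiple of a monomial, and it has order zero on all the attached lines, so all members of $\cH$ are parallel. The second invariant ruling is then $\rho^*x$, and the previous case applies to $\phi\circ\rho^{-1}$.
\end{proof}

\begin{prop}\label{prop:M'}
The Calabi--Yau surfaces of index greater than one whose canonical cover is of type (M) are exactly those of type (M$'$). Their isomorphisms are induced by compositions of the Vieta involution $\upsilon$ in the variable $y$, the map $(-x,-y,t)$ and, if $\deg p=2$, the map $(t,y,x)$. In particular, $(b^2,p)$ is a complete invariant.
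\end{prop}
\begin{proof}
Take an invariant ruling $t$ and use the notation from the proof of Proposition \ref{prop:M}. By Lemma \ref{lem:inv}\ref{item:exists} we have $\iota^*t=-t$. Since $\iota$ exchanges the ends of $H^\circ$, it follows that $\iota^*s=-s^{-1}$. Write $\iota^*\bar x=\lambda s^k\bar x$. At the fixed points $s=\pm i$ of $H$, Lemma \ref{lem:inv}\ref{item:fixed} gives $\lambda(\pm i)^k=-1$. So $k$ is even, and after replacing $\bar x$ by $s^{k/2}\bar x$ we have $\iota^*\bar x=-\bar x$.

The involution $\upsilon$ pulls $(t,s,\bar x)$ back to $(t,s^{-1},\bar x)$, so $\upsilon\iota$ pulls it back to $(-t,-s,-\bar x)$. By \eqref{eq:unique}, $\upsilon\iota=(-x,y,-t)$. Hence $a=0$, $p$ is even, and $\iota$ is as in (M$'$).

Conversely, this $\iota$ reverses the orientation, and its only fixed point in $\C^3$ is $(0,-b/2,0)$. This point lies on $M_{0,b,p}$ only if $\Delta(0)=0$. That is impossible, because $\Delta$ is even and has simple roots.

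The three maps in the statement commute with the involutions. Let $\phi$ be any equivariant isomorphism. If $\deg p>2$ then $t$ is the only ruling. If $\deg p=2$ then $x$ and $t$ are the two invariant rulings, and $(t,y,x)$ exchanges them. So we may assume $\phi^*t=\pm t$. After composing with $\iota$ and $\upsilon$, if necessary, $\phi$ pulls $(t,s,\bar x)$ back to $(t,s,\lambda s^k\bar x)$. Equivariance forces $k=0$. By \eqref{eq:unique}, $\phi=(\lambda x,\lambda y,t)$, and $\lambda=\pm1$ because the polynomials are monic.
\end{proof}

\subsection{Quotients of del Pezzo surfaces}

\begin{prop}\label{prop:P'}
The Calabi--Yau surfaces of index greater than one whose canonical cover is of type (P) are exactly those of type (P$'$). Their isomorphisms are induced by isomorphisms of the triples $(Y,C,G)$.
\end{prop}
\begin{proof}
Let $(Y\setminus C,G)$ be as in Lemma \ref{lem:cover}, with $m=|G|>1$. By Lemma \ref{lem:inv}\ref{item:exists}, $C$ is smooth. By Proposition \ref{prop:P} the action and the isomorphisms extend to $Y$, which gives the second assertion. Taking the residue of $\omega$, we see that $G$ acts faithfully on $H^0(C,\Omega^1_C)$. So $G$ is cyclic, $m\in\{2,3,4,6\}$ and $C/G\cong\P^1$. A nontrivial element of $G$ has finitely many fixed points, all on $C$. It preserves no $(-1)$-curve $L$, because $L\setminus C\cong\C$.

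Therefore the contraction of an orbit of disjoint $(-1)$-curves gives a triple of the same kind, and maps these curves to a free orbit on $C$. Conversely, blowing up a free orbit on $C$ keeps the action off $C$ free. It remains to show that the $G$-minimal triples are exactly those in Table \ref{tab}.

Let $k$ be the rank of $\Pic(Y)^G$. The Euler characteristic of $Y\setminus C$ is $12-K_Y^2$, and that of its quotient is $(2+k)-2$. Hence
\[
12-K_Y^2=mk .
\]
For a $G$-minimal surface, either $k=1$, or $k=2$ and $Y$ is a conic bundle in which the components of each singular fiber are exchanged by some $g\in G$ \cite[Theorem 3.8]{DI}. Such a $g$ would be an involution, since $g^2$ preserves a $(-1)$-curve. Its differential at the node of the fiber would be $-1$, so it could not exchange the branches. Thus there are no singular fibers. The blowup of $\P^2$ at one point is excluded by its unique $(-1)$-curve. We get $(m,k,K_Y^2)=(2,2,8)$, $(3,1,9)$, $(4,1,8)$ or $(6,1,6)$, with $Y$ as in the table. Let $g$ generate $G$. The equation of $C$ is an eigenvector of $g$.

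If $m=2$, then $g$ preserves both projections and has isolated fixed points, so $g=(-x,-y)$. Since $C$ passes through $(0,0)$ and is smooth there, its equation is odd, that is, of the form $ax+by+xy(cx+dy)$. This curve is smooth if and only if $abcd\neq0$ and $ad\neq bc$. It contains all four fixed points. Rescaling gives the first row.

If $m=4$, then $g$ exchanges the projections, so $g=(y,-x)$ in suitable coordinates. The previous case applies to $g^2$. The eigenvectors of $g$ among the odd equations are $a(x\pm iy)+cxy(x\mp iy)$. Rescaling $(x,y)$ by a common factor and changing the sign of $y$ gives the third row.

If $m=3$, then $g$ has three distinct eigenvalues. An invariant smooth cubic through the three fixed points is a combination of $x^2y,y^2z,z^2x$, or of $xy^2,yz^2,zx^2$, with nonzero coefficients. Permuting and rescaling the coordinates gives the second row, whose curve is smooth.

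If $m=6$, then $G$ permutes the six $(-1)$-curves freely, so it rotates the hexagon which they form. After conjugating by a translation of the torus, we may take $g=(y,y/x)$. Write $\omega=\Phi^{-1}\frac{dx}{x}\wedge\frac{dy}{y}$, where $\Phi$ is a combination of $1$ and the six monomials $(g^j)^*x$. Since $g$ preserves $\frac{dx}{x}\wedge\frac{dy}{y}$, it multiplies $\Phi$ by a primitive sixth root of unity. Up to a scalar, this leaves the polynomial in the last row and its image under $(x,y)\mapsto(y,x)$, a map which normalizes $G$.

For the polynomial in the last row, $xy\Phi$ is quadratic in $y$, with coprime coefficients and discriminant $x^4-4x^3-6x^2-4x+1$. The latter has simple roots. So $C$ is irreducible of geometric genus one, hence smooth. Nontrivial elements of $G$ have no fixed points on the hexagon, and $\Phi$ vanishes at their fixed points in the torus. So the action off $C$ is free.
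\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
By Propositions \ref{prop:T}, \ref{prop:M} and \ref{prop:P}, the Calabi--Yau surfaces of index one fall into the disjoint types (T), (M), (P). By Lemma \ref{lem:cover} and Propositions \ref{prop:T'}, \ref{prop:M'} and \ref{prop:P'}, the remaining ones fall into the disjoint types (T$'$), (M$'$), (P$'$). These propositions also give the stated invariants.

By Lemma \ref{lem:core}\ref{item:core} and Lemma \ref{lem:attach}\ref{item:kappa},\ref{item:adm}, the smooth affine surfaces with $\kappa=0$ are exactly the surfaces $U_\Sigma$ in the statement. By Lemma \ref{lem:attach}\ref{item:kappa}, $U$ is the subset of $U_\Sigma$ where $\omega\neq0$. Hence an isomorphism $U_\Sigma\to U'_{\Sigma'}$ maps $U$ onto $U'$ and $\Sigma$ onto $\Sigma'$. Conversely, an isomorphism $U\to U'$ which maps $\Sigma$ onto $\Sigma'$ extends by Lemma \ref{lem:attach}\ref{item:indep}.
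\end{proof}

\section{Surfaces with finite Picard group}

For a configuration $\Sigma$ of half-points of a Calabi--Yau surface $V$, there is an exact sequence
\begin{equation}\label{eq:Pic}
1\to\C[V_\Sigma]^*\to\C[V]^*\to\Z^\Sigma\to\Pic(V_\Sigma)\to\Pic(V)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $S=U_\Sigma$ be as in Theorem \ref{THM}, with $\Pic(S)$ finite. Then $\Pic(U)$ is finite. Recall that the rational Picard group of a free quotient is the invariant part of that of the cover.

For type (M), choosing one component in each reducible fiber of $t$ gives a basis of the rational Picard group. For type (M$'$) the involution permutes these fibers freely, since $\Delta(0)\neq0$. So for such a component $L$ the invariant class $L+\iota(L)$ is nonzero. Both types are excluded.

For types (P) and (P$'$), the group $\Pic(Y)^G$ must have rank one, where $G$ is trivial for (P). So $U$ is as in \ref{item:fP}. It has only constant units, hence $\Sigma=\emptyset$ by \eqref{eq:Pic}. Conversely, the surfaces in \ref{item:fP} have finite Picard group.

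For type (T), $U$ is the disjoint union of $T$ and some affine lines. For type (T$'$), write $r(x)=r_1(x)r_1(-x)$ and put $y_1=y/r_1(x)$. Then $(x,y_1)$ are coordinates on an open torus in $U_\cH$, on which $\iota$ acts as $\gamma$. Its complement is a disjoint union of affine lines, permuted freely by $\iota$. So $U$ is the disjoint union of $T'$ and some affine lines. In both cases the lines are closed in $S$. By Lemma \ref{lem:core}\ref{item:lines}, $S=V_{\Sigma'}$, where $V=T$ or $V=T'$.

Modulo constants, the units of $T$ are generated by $x,y$, and those of $T'$ by $x^2$. Both surfaces have finite Picard group. So by \eqref{eq:Pic}, $\Pic(V_{\Sigma'})$ is finite exactly in the cases \ref{item:fT} and \ref{item:fK}. Finally, two half-points as in \ref{item:fT} lie over different toric divisors, so they do form a configuration. In both \ref{item:fT} and \ref{item:fK} some nonconstant unit vanishes on all the half-points, so the surfaces are affine by Lemma \ref{lem:attach}\ref{item:unit}.
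\end{proof}

\begin{rem}\label{rem:PR}
The list \eqref{eq:S} of Pełka and Raźny is recovered as follows. The surfaces in Theorem \ref{thm:finite}\ref{item:fP} are not factorial: the complement of a cubic has Picard group $\Z/3$, and on the three quotients the canonical class has order $|G|$, since the units are constant. The surfaces in \ref{item:fK} are not factorial either, because no equation of $\{y=1\}\subseteq T$ is $\gamma$-invariant.

So by \eqref{eq:Pic}, the surfaces in $\cS_0$ are the $T_{\{A_1,A_2\}}$ with $A_i(x_j)=\delta_{ij}$ in some monomial coordinates. Since $A_1(x_1)=1$, the chain of blowups leading from $\{x_1=0\}$ to $A_1$ contains no inner one. After rescaling $x_2$, the half-point $A_1$ is therefore given by $x_2=\hat p_1(x_1)+y_1x_1^{d_1}$, where $d_1$ is its depth. The same holds for $A_2$.
\end{rem}

\section{Isomorphism and biholomorphism types of $S_{p_1,p_2}$}

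We write $S_{p_1,p_2}=T_{\{A_1,A_2\}}$ as in Remark \ref{rem:PR}, and we consider the birational involutions
\[
\alpha(x_1,x_2)=(x_2,x_1),\qquad \beta(x_1,x_2)=\Big(x_1,\frac{1-x_1}{x_2}\Big).
\]

\begin{proof}[Proof of Theorem \ref{thm:S0}\ref{item:iso},\ref{item:aut}]
Let $\phi\colon S_{p_1,p_2}\to S_{q_1,q_2}$ be an isomorphism. The zero locus of $\omega$ consists of the lines $A_j$ with $p_j\neq1$. So the number of such $j$ is the same for both surfaces, and $\phi$ restricts to an automorphism of $U=\{\omega\neq0\}$.

If $p_1,p_2\neq1$ then $U=T$. An automorphism of $T$ which permutes the toric divisors $(1,0)$, $(0,1)$ and the points with coordinate $1$ on them is the identity or $\alpha$.

Assume that exactly one polynomial in each pair is $1$. Using $\alpha$ we may assume $p_2=q_2=1$. Then $U=\{x_2z=1-x_1,\ x_1\neq0\}$, where $z=-y_2$, and the units of $U$ are $\lambda x_1^k$. The function $x_1$ vanishes on $A_1$, and its only reducible fiber is $\{x_1=1\}=\{x_2=0\}\cup\{z=0\}$. Hence $\phi^*x_1=x_1$, and $\phi^*x_2$ is $x_2$ or $z$ multiplied by a unit of $U$. This unit is $1$, because $x_2$, $z$ and $\phi^*x_2$ all equal $1$ on $A_1$. So $\phi$ is the identity or $\beta$. The automorphism $\beta$ of $U$ maps the half-point $x_2=\hat p(x_1)+\xi x_1^{d}$ to the half-point $x_2=\widehat{p^*}(x_1)+\xi x_1^{d}$. So it does extend to an isomorphism $S_{p,1}\to S_{p^*,1}$.

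Finally, $S_{1,1}=U_\cH$ for $\cH=\{\{x_1=1\},\{x_2=1\}\}$. The automorphisms of $T$ preserving $\cH$ are generated by $\alpha$ and the inversions of the coordinates. The group generated by the inversions permutes the four chambers simply transitively. If we use it to identify the four surfaces $U_{\cH,\ell}$, the nontrivial mutations become $\beta$ and $\alpha\beta\alpha$. By Proposition \ref{prop:T}, $\Aut(S_{1,1})$ is generated by $\alpha$ and $\beta$. Their product has order five, because the recurrence $x_{k+1}=(1-x_k)/x_{k-1}$ has period five.
\end{proof}

The last argument is modeled on the holomorphic changes of coordinates which Freudenburg and Moser-Jauslin \cite{FMJ} used for Danielewski surfaces.

\begin{proof}[Proof of Theorem \ref{thm:S0}\ref{item:hol}]
By \cite[Theorem 1.4]{PR}, surfaces with different pairs of degrees are not homeomorphic. For the converse, by symmetry it suffices to find a biholomorphism $S_{p_1,p_2}\to S_{q,p_2}$ when $\deg q=\deg p_1$. Since $\hat p_1(0)=\hat q(0)=1$, there is a polynomial $h$ such that
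\[
h(t)\equiv\log\big(\hat q(t)/\hat p_1(t)\big)\pmod{t^{d_1}},\qquad h(t)\equiv0\pmod{(t-1)^{d_2}}.
\]
Put $u=e^{h(x_1)}$ and consider the holomorphic automorphism $\Psi(x_1,x_2)=(x_1,ux_2)$ of $T$. It pulls the coordinates $y_1,y_2$ of $S_{q,p_2}$ back to
\[
uy_1+\frac{u\,\hat p_1(x_1)-\hat q(x_1)}{x_1^{d_1}}
\qquad\text{and}\qquad
u^{-d_2}\Big(y_2+\frac{\hat p_2(x_2)-\hat p_2(ux_2)}{x_2^{d_2}}\Big).
\]
The first function is holomorphic on $S_{p_1,p_2}$ by the first congruence. By \eqref{eq:S}, $x_2$ divides $x_1-1$. So by the second congruence $x_2^{d_2}$ divides $h(x_1)$, and hence $u-1$. Thus the second function is holomorphic, too. Therefore $\Psi$ extends to a holomorphic map $S_{p_1,p_2}\to S_{q,p_2}$. The same construction with $-h$ gives its inverse.
\end{proof}

\end{document}
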